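\documentclass[11pt,letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}
\newcommand{\rms}[1]{\big[\,#1\,\big]}

\begin{document}

\title{A short calculation of the $L_4$ norm of\\ polynomials formed from the Jacobi symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jedwab and Schmidt determined the asymptotic $L_4$ norm of the rotated polynomials whose coefficients are Jacobi symbols modulo an odd square-free integer $n$, and described how this norm changes when the zero coefficients are replaced by signs. We give a short proof of all six of their theorems. The norm of such a polynomial $A$ is read off from the derivative of $\abs{A}^2$ at the $n$th roots of unity. At these points the derivative factorises, and Parseval's identity reduces the problem to summing the squares of an arithmetic progression. The only character sum identity needed is that for Gauss sums. The proof also weakens the hypothesis $(\log n)^7/p_n\to0$, where $p_n$ is the least prime factor of $n$, to $(\log n)^3/p_n\to0$.
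\end{abstract}

\maketitle

\section{Introduction}

A \emph{Littlewood polynomial} is a polynomial each of whose coefficients is $-1$ or $+1$. Write
\[
\norm{A}_\alpha:=\bigg(\frac{1}{2\pi}\int_0^{2\pi}\abs{A(e^{i\theta})}^\alpha\,d\theta\bigg)^{1/\alpha}
\qquad\text{and}\qquad
\norm{A}_\infty:=\max_{\abs z=1}\,\abs{A(z)}.
\]
The problem of making $\norm{A}_4/\norm{A}_2$ small for such polynomials goes back to Littlewood~\cite{Littlewood1966}. It amounts to making the \emph{merit factor}
\[
F(A):=\frac{\norm{A}_2^4}{\norm{A}_4^4-\norm{A}_2^4}
\]
large.

The standard examples come from quadratic characters. For odd square-free $n>1$, the \emph{character polynomial} is $J(z):=\sum_{j=0}^{n-1}\leg{j}{n}z^j$, where $\leg{\,\cdot\,}{n}$ is the Jacobi symbol. For real $r$, the \emph{rotation} of $A(z)=\sum_{j=0}^{n-1}a_jz^j$ is
\[
A_r(z):=\sum_{j=0}^{n-1}a_{(j+\lfloor nr\rfloor)\bmod n}\,z^j.
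\]
With braces denoting the fractional part, define $f$ by
\begin{equation}
\frac{1}{f(r)}:=\frac23\Big(\{2r\}^3+\big(1-\{2r\}\big)^3\Big).   \label{eqn:f}
\end{equation}
The function $1/f$ is even and Lipschitz, has period $\frac12$, and takes values in $[\frac16,\frac23]$. For $\abs r\le\frac12$ it has the more familiar form $\frac16+8(\abs r-\frac14)^2$. The following result had been predicted by Golay~\cite{Golay1983}, building on work of Turyn.

\begin{theorem}[H{\o}holdt and Jensen~\cite{Hoholdt1988}]
\label{thm:hj}
For each real $r$, we have $F((J+1)_r)\to f(r)$ as $n\to\infty$ through the primes.
\end{theorem}

The value $f(\frac14)=6$ stood as the record until Jedwab, Katz, and Schmidt~\cite{JKS1} obtained $6.34\ldots$, and a recent preprint~\cite{OpenAI} announces that the merit factor of Littlewood polynomials is unbounded.

For composite $n$, the polynomial $J$ has $n-\phi(n)$ zero coefficients. Let $\V_n$ be the set of polynomials $\sum_{j=0}^{n-1}v_jz^j$ with $v_j=0$ if $\gcd(j,n)=1$ and $v_j=\pm1$ otherwise. The polynomials $J+V$ with $V\in\V_n$ are the \emph{Littlewood completions} of $J$. Jedwab and Schmidt~\cite{JS} extended Theorem~\ref{thm:hj} to $J$ and to its completions in a series of six theorems. The purpose of this paper is to give a simpler proof of these theorems.

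\section{Results}

From now on, $r$ is a fixed real number, and $n$ tends to infinity through an infinite set of odd square-free integers greater than $1$. We write $p_n$ for the least prime factor of $n$ and $\w(n)$ for the number of its prime factors, and we put
\[
\delta:=1-\frac{\phi(n)}{n}\qquad\text{and}\qquad\e:=\delta^{1/2}\log n.
\]
Since $\delta$ is the proportion of residues modulo $n$ that are divisible by some prime factor of $n$, and $3^{\w(n)}\le n$, we have
\begin{equation}
\frac1n\le\frac{1}{p_n}\le\delta\le\frac{\w(n)}{p_n}\le\frac{\log n}{p_n}
\qquad\text{and}\qquad
\delta\le\e^2\le\frac{(\log n)^3}{p_n}.   \label{eqn:delta}
\end{equation}

The theorems below are numbered as in~\cite{JS}. There, Theorem~\ref{thm:J} assumes that $(\log n)^3/p_n\to0$, and Theorems~\ref{thm:upper}, \ref{thm:random}, and~\ref{thm:product} assume that $(\log n)^7/p_n\to0$. By~\eqref{eqn:delta}, each of these conditions implies our condition $\e\to0$. The central result concerns $J$ itself.

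\begin{theorem}
\label{thm:J}
If $\e\to0$, then $F(J_r)\to f(r)$.
\end{theorem}

A poor choice of completion can lower this limit, even to zero. The next theorem requires no condition on $p_n$, and appears in~\cite{JS} with $\frac12$ in place of $\frac23$.

\begin{theorem}
\label{thm:ones}
If every nonzero coefficient of $V\in\V_n$ is $+1$, then
\[
\liminf_{n\to\infty}\frac{1}{F(J_r+V_r)}\ge\liminf_{n\to\infty}\frac{1}{F(J_r)}+\frac23\,\liminf_{n\to\infty}\frac{n}{p_n^3}.
\]
\end{theorem}

No completion improves on $f(r)$ asymptotically, and almost all completions attain it.

\begin{theorem}
\label{thm:upper}
If $\e\to0$, then $\displaystyle\limsup_{n\to\infty}\,\max_{V\in\V_n}F(J_r+V_r)\le f(r)$.
\end{theorem}

\begin{theorem}
\label{thm:random}
If $\e\to0$ and $V$ is uniformly distributed on $\V_n$, then $F(J_r+V_r)\to f(r)$ in probability.
\end{theorem}

The value $f(r)$ is also attained by an explicit completion and, when $p_n$ is large enough, by every completion.

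\begin{theorem}
\label{thm:product}
If $\e\to0$ and
\[
V(z)=\sum_{\substack{0\le j<n\\ \gcd(j,n)>1}}\big(j\,\big|\,\tfrac{n}{\gcd(j,n)}\big)\,z^j,
\]
then $F(J_r+V_r)\to f(r)$.
\end{theorem}

\begin{theorem}
\label{thm:all}
If $n^{1/3}/p_n\to0$, then both $\displaystyle\max_{V\in\V_n}F(J_r+V_r)$ and $\displaystyle\min_{V\in\V_n}F(J_r+V_r)$ tend to $f(r)$.
\end{theorem}

Theorem~\ref{thm:J} is proved in Section~\ref{sec:J}, and the other five theorems are deduced in Sections~\ref{sec:ones} to~\ref{sec:all}. Theorem~\ref{thm:hj} is a special case of Theorem~\ref{thm:all} and is not used in the proofs.

Before turning to the proofs, we compare them with earlier ones. The proof of Theorem~\ref{thm:J} in~\cite{JS} follows the interpolation method of~\cite{Hoholdt1988}, as does the proof by Borwein and Choi~\cite{Borwein2001} under a stronger hypothesis. That method expands $\norm{J_r}_4^4$ into fourfold correlations of the values of $J_r$ at roots of unity, weighted by trigonometric kernels, and the resulting sums are evaluated or bounded one type at a time. Jedwab, Katz, and Schmidt~\cite{JKS1} found a simpler method, which they applied in~\cite{JKS2} to the completion in Theorem~\ref{thm:product} when $\max(4^{\w(n)}(\log n)^6,5^{\w(n)})/p_n\to0$. It relies on the Weil bound for character sums of quartic polynomials, together with an estimate for a triple sum of exponential sums over a polyhedron. For prime $n$, other $L_\alpha$ norms have since been obtained by G\"unther and Schmidt~\cite{Gunther2017} and, by means of limiting random processes, in~\cite{KLM}, \cite{Mossinghoff}, \cite{BKS}.

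The present proof involves no fourfold character sums, no Weil bound, and no evaluation of trigonometric sums. The two cubes in~\eqref{eqn:f} arise directly from the two symmetric or antisymmetric blocks that make up the coefficient sequence of $J_r$. The proof does use the fact that this sequence is exactly one period long, so it does not cover the truncated and periodically extended sequences of~\cite{JKS1} and~\cite{JKS2}.

Several of our ingredients are old. Behind Lemma~\ref{lem:derivative} is the classical principle of Hermite interpolation, that a trigonometric polynomial of degree less than $n$ is determined by its values and derivatives at $n$ equally spaced points (see~\cite[Ch.~X]{Zygmund}). The $L_2$ norm of the derivative was used by Littlewood~\cite{Littlewood1961} and by Borwein and Erd\'elyi~\cite{Borwein2003} to show that certain real trigonometric polynomials cannot be flat. Lemma~\ref{lem:PV} is the usual P\'olya--Vinogradov argument. The plan of controlling $J_r+V_r$ through $\norm{V_r}_4$ is due to Jedwab and Schmidt: Proposition~\ref{prop:sum} is a sharper form of their Proposition~3.4, and Sections~\ref{sec:product} and~\ref{sec:all} follow their estimates in outline. What appears to be new is the calculation of the merit factor from Lemma~\ref{lem:derivative} and the factorisation~\eqref{eqn:factor}.

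\section{Preliminary Results}

All implied constants are absolute, except where a subsequence has been fixed in Section~\ref{sec:ones}. We write $\z_m:=e^{2\pi i/m}$ and use the convention $\leg{j}{1}=1$ for all $j$.

For odd square-free $m$, the Jacobi symbol is a product of Legendre symbols to distinct primes, and so is a real primitive character modulo $m$. The one result that we quote is the basic property of its Gauss sums (see~\cite[Thm.~8.15]{Apostol1976}).

\begin{lemma}
\label{lem:gauss}
For each odd square-free $m\ge1$ there is a complex number $G_m$ with $\abs{G_m}=m^{1/2}$ such that
\[
\sum_{k=0}^{m-1}\leg{k}{m}\,\z_m^{jk}=\leg{j}{m}\,G_m\quad\text{for every integer $j$}.
\]
\end{lemma}

\begin{lemma}
\label{lem:PV}
Let $m\ge1$ be odd and square-free, let $K$ be a set of at most $m$ consecutive integers, and let $\abs z=1$. Then
\[
\bigg|\sum_{j\in K}\leg{j}{m}\,z^j\bigg|\le m^{1/2}(3+\log m).
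\]
\end{lemma}

\begin{proof}
Write $\z_m^kz=e^{2\pi ix_k}$ with $-\frac12<x_k\le\frac12$. Substituting for $\leg jm$ from Lemma~\ref{lem:gauss} and summing the geometric series over $j$, we bound the left side by
\[
m^{-1/2}\sum_{k=0}^{m-1}\min\Big(m,\frac{1}{2\abs{x_k}}\Big).
\]
The $x_k$ are spaced $1/m$ apart. We use the bound $m$ for the point nearest to $0$ on each side, and find that the sum is at most $2m+2\sum_{1\le\ell\le m/2}m/(2\ell)\le m(3+\log m)$.
\end{proof}

For a function $g$ on the unit circle, let
\[
\rms{g}:=\bigg(\frac1n\sum_{k=0}^{n-1}\abs{g(\z_n^k)}^2\bigg)^{1/2}.
\]
If $g$ agrees at the $n$th roots of unity with a sum $\sum_j g_jz^j$ over at most $n$ consecutive integers, then $\rms{g}^2=\sum_j\abs{g_j}^2$ by Parseval's identity.

Our main tool says that, when $\abs A^2$ is nearly constant at the $n$th roots of unity, its derivative at those points determines $\norm A_4$. In the statement, $B\overline A-A\overline B$ is the derivative of $\abs{A(e^{i\theta})}^2$ with respect to $\theta$, divided by $in$.

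\begin{lemma}
\label{lem:derivative}
Let $I$ be a set of $n$ consecutive integers, and let $A(z)=\sum_{j\in I}a_jz^j$ and $B(z)=\sum_{j\in I}(j/n)\,a_jz^j$. Then
\[
\Bigg|\bigg(\frac{\norm{A}_4^4-\norm{A}_2^4}{2}\bigg)^{1/2}-\rms{B\overline A-A\overline B}\Bigg|\le\rms{\abs A^2-\norm A_2^2}.
\]
\end{lemma}

\begin{proof}
Put $c_u:=\sum_{j-k=u}a_j\overline{a_k}$. On the unit circle,
\[
\abs A^2=\sum_{\abs u<n}c_uz^u\qquad\text{and}\qquad B\overline A-A\overline B=\sum_{\abs u<n}\frac un\,c_uz^u.
\]
Since $c_0=\norm A_2^2$ and $c_{-u}=\overline{c_u}$, the first expansion gives
\[
\frac{\norm{A}_4^4-\norm{A}_2^4}{2}=\sum_{u=1}^{n-1}\abs{c_{u-n}}^2.
\]
When $z^n=1$ we can combine the terms with exponents $u$ and $u-n$. With $s_u:=c_u+c_{u-n}$, the expansions become
\[
\abs A^2-\norm A_2^2=\sum_{u=1}^{n-1}s_uz^u\qquad\text{and}\qquad B\overline A-A\overline B=\sum_{u=1}^{n-1}\Big(\frac un\,s_u-c_{u-n}\Big)z^u.
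\]
The three quantities in the lemma are therefore the Euclidean lengths of the vectors $(c_{u-n})$, $(\frac uns_u-c_{u-n})$, and $(s_u)$, indexed by $0<u<n$. As $0<u/n<1$, the lemma follows from the triangle inequality.
\end{proof}

Every $V\in\V_n$ has $\norm{V_r}_2^2=\delta n$, and therefore
\begin{equation}
\norm{V_r}_4^4\le\delta n\,\norm{V_r}_\infty^2.   \label{eqn:Vsup}
\end{equation}
The last result of this section shows that the contributions of $J_r$ and $V_r$ to $\norm{J_r+V_r}_4^4$ essentially add.

\begin{proposition}
\label{prop:sum}
For all $V\in\V_n$,
\[
\norm{J_r+V_r}_4^4=\big(1+O(\e)\big)\big(\norm{J_r}_4^4+\norm{V_r}_4^4\big).
\]
\end{proposition}

\begin{proof}
For complex $a$ and $b$,
\[
\big|\abs{a+b}^4-\abs a^4-\abs b^4\big|\le4\abs a^3\abs b+6\abs a^2\abs b^2+4\abs a\abs b^3\le7\abs{ab}\big(\abs a^2+\abs b^2\big).
\]
Put $S:=\norm{J_r}_4^2+\norm{V_r}_4^2$. Integration and the Cauchy--Schwarz inequality give
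\[
\big|\norm{J_r+V_r}_4^4-\norm{J_r}_4^4-\norm{V_r}_4^4\big|\le7\,\norm{J_r}_\infty\norm{V_r}_2\,S=O(\e nS),
\]
by Lemma~\ref{lem:PV}. Finally, $n=\norm{J_r}_2^2+\norm{V_r}_2^2\le S$, so that $nS\le S^2\le2(\norm{J_r}_4^4+\norm{V_r}_4^4)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:J}}
\label{sec:J}

We may assume that $\e\le1$. Let $R:=\lfloor nr\rfloor$ and $I:=\{R,R+1,\dots,R+n-1\}$. We apply Lemma~\ref{lem:derivative} to
\[
A(z):=z^RJ_r(z)=\sum_{j\in I}\leg jn\,z^j.
\]
By Lemma~\ref{lem:gauss}, $\abs{A(\z_n^k)}^2$ equals $n$ when $\gcd(k,n)=1$, and equals $0$ for the other $\delta n$ residues~$k$. Since $\norm A_2^2=(1-\delta)n$, it follows that
\begin{equation}
\rms{\abs A^2-\norm A_2^2}=\big(\delta(1-\delta)\big)^{1/2}\,n\le\e n.   \label{eqn:flat}
\end{equation}

For $j\in I$, let $j^*$ be the element of $I$ congruent to $-j$ modulo $n$. When $z^n=1$, the substitution $j\mapsto j^*$ gives
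\[
\overline{A(z)}=\leg{-1}{n}\,A(z)\qquad\text{and}\qquad\overline{B(z)}=\leg{-1}{n}\sum_{j\in I}\frac{j^*}{n}\leg jn\,z^j.
\]
At the $n$th roots of unity we therefore have the factorisation
\begin{equation}
B\overline A-A\overline B=\leg{-1}{n}\,AW,\qquad\text{where}\quad W(z):=\sum_{j\in I}\frac{j-j^*}{n}\leg jn\,z^j.   \label{eqn:factor}
\end{equation}

Let $t:=(1-2R)\bmod n$, and split $I$ into two blocks consisting of its first $t$ and its last $n-t$ elements. The endpoints of each nonempty block sum to a multiple of $n$, so $j\mapsto j^*$ reverses each block. On a block of length $L$, the difference $j-j^*$ thus runs through $1-L,\,3-L,\dots,L-1$, and the squares of these numbers sum to $(L^3-L)/3$. Since $\abs{j-j^*}<n$, and $\leg jn$ vanishes for only $\delta n$ elements of $I$, Parseval's identity gives
\[
\rms{W}^2=\frac{t^3+(n-t)^3-n}{3n^2}+O(\delta n)=\frac{n}{2f(r)}+O(\delta n).
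\]
In the last step we used~\eqref{eqn:f}, the congruence $t/n\equiv-2r+O(1/n)\pmod 1$, and $\delta n\ge1$.

The weights $(j-j^*)/n$ are monotonic on each block and bounded by $1$, so partial summation and Lemma~\ref{lem:PV} show that $\norm W_\infty=O(n^{1/2}\log n)$. From~\eqref{eqn:factor} and the values of $\abs{A(\z_n^k)}^2$ we then obtain
\[
\rms{B\overline A-A\overline B}^2=\sum_{\substack{0\le k<n\\ \gcd(k,n)=1}}\abs{W(\z_n^k)}^2
=n\rms{W}^2+O\big(\delta n\norm W_\infty^2\big)
=n^2\bigg(\frac{1}{2f(r)}+O(\e^2)\bigg).
\]
Inserting this and~\eqref{eqn:flat} into Lemma~\ref{lem:derivative} gives
\[
\big(\norm{J_r}_4^4-\norm{J_r}_2^4\big)^{1/2}=n\big(f(r)^{-1/2}+O(\e)\big).
\]
Division by $\norm{J_r}_2^2=(1-\delta)n$ proves the theorem.\qed

\medskip
The last display also shows that $\norm{J_r}_4^4=n^2(1+1/f(r)+O(\e))$. By Proposition~\ref{prop:sum}, whenever $\e\le1$ and $V\in\V_n$, we therefore have
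\begin{equation}
1+\frac{1}{F(J_r+V_r)}=\big(1+O(\e)\big)\bigg(1+\frac{1}{f(r)}+\frac{\norm{V_r}_4^4}{n^2}\bigg).   \label{eqn:master}
\end{equation}
Each of the remaining theorems follows from~\eqref{eqn:master} and a bound on $\norm{V_r}_4$.

\section{Proof of Theorem~\ref{thm:ones}}
\label{sec:ones}

The coefficients of $V_r$ are nonnegative, and equal $1$ along an arithmetic progression with difference $p_n$ and length $m:=n/p_n$. The coefficient of $z^{up_n}$ in $\abs{V_r}^2$ is thus at least $m-\abs u$, and so
\begin{equation}
\frac{\norm{V_r}_4^4}{n^2}\ge\frac{1}{n^2}\sum_{\abs u<m}(m-\abs u)^2=\frac{2m^3+m}{3n^2}\ge\frac{2n}{3p_n^3}.   \label{eqn:ones}
\end{equation}

Let $\lambda:=\liminf 1/F(J_r+V_r)$. We may assume that $\lambda$ is finite. We may also pass to a subsequence along which $1/F(J_r+V_r)\to\lambda$, since this cannot decrease the right side of the required inequality. Then $\norm{J_r+V_r}_4=O(n^{1/2})$, and Lemma~\ref{lem:PV} gives
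\[
\norm{V_r}_4\le\norm{J_r+V_r}_4+\norm{J_r}_\infty=O(n^{1/2}\log n).
\]
Comparison with~\eqref{eqn:ones} shows that $p_n^{-3}=O((\log n)^4/n)$, so $\e\to0$ by~\eqref{eqn:delta}. Now~\eqref{eqn:master} and Theorem~\ref{thm:J} give
\[
\frac{1}{F(J_r)}+\frac{\norm{V_r}_4^4}{n^2}\to\lambda,
\]
and a second use of~\eqref{eqn:ones} finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:upper}}

Since $\norm{V_r}_4^4\ge0$, equation~\eqref{eqn:master} gives $1/F(J_r+V_r)\ge1/f(r)-O(\e)$ for all large $n$, uniformly in $V\in\V_n$.\qed

\section{Proof of Theorem~\ref{thm:random}}

We calculate a mean value, as Newman and Byrnes~\cite{Newman1990} did for random Littlewood polynomials. Write $V_r(z)=\sum_jx_jz^j$, so that $\delta n$ of the $x_j$ are independent uniform signs and the rest are zero. Then $\E(x_ax_bx_cx_d)$ vanishes unless the four indices are equal in pairs. When $a+b=c+d$, this forces $\{a,b\}=\{c,d\}$. Hence
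\[
\E\big(\norm{V_r}_4^4\big)=\sum_{a+b=c+d}\E(x_ax_bx_cx_d)\le2(\delta n)^2.
\]
As $\delta\to0$, Markov's inequality shows that $\norm{V_r}_4^4/n^2\to0$ in probability. The theorem now follows from~\eqref{eqn:master}.\qed

\section{Proof of Theorem~\ref{thm:product}}
\label{sec:product}

Let $R$ and $I$ be as in Section~\ref{sec:J}. The formula for the coefficient of $z^j$ in $V$ has period $n$ in~$j$. The integers $j$ with $\gcd(j,n)=d$ are those of the form $d\ell$ with $\gcd(\ell,n/d)=1$, and $\leg{\ell}{n/d}$ vanishes for all other $\ell$. Therefore
\[
z^RV_r(z)=\sum_{\substack{d\mid n\\ d>1}}\leg{d}{n/d}\sum_{\ell\,:\,d\ell\in I}\leg{\ell}{n/d}\,z^{d\ell}.
\]
The inner sum runs over $n/d$ consecutive integers, so Lemma~\ref{lem:PV} gives
\[
\norm{V_r}_\infty\le n^{1/2}(3+\log n)\sum_{d\mid n}d^{-1/2}.
\]
By~\eqref{eqn:delta},
\[
\sum_{d\mid n}d^{-1/2}\le\big(1+p_n^{-1/2}\big)^{\w(n)}\le\exp\big(\delta^{1/2}\log n\big)=\exp(\e).
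\]
It follows from~\eqref{eqn:Vsup} that $\norm{V_r}_4^4/n^2=O(\e^2)$ once $\e\le1$, and~\eqref{eqn:master} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:all}}
\label{sec:all}

For large $n$ we have $p_n>n^{1/3}$, and so $\w(n)\le2$. Then~\eqref{eqn:delta} gives $\delta\le2/p_n$ and $\e\to0$. Every $V\in\V_n$ satisfies $\norm{V_r}_\infty\le\delta n$, so by~\eqref{eqn:Vsup},
\[
\max_{V\in\V_n}\frac{\norm{V_r}_4^4}{n^2}\le\delta^3n\le\frac{8n}{p_n^3}\to0.
\]
Hence~\eqref{eqn:master} shows that $F(J_r+V_r)\to f(r)$ uniformly in $V\in\V_n$.\qed

\end{document}
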